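\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\wa}{\widehat}
\newcommand{\sC}{{\it C*}-}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\wE}{\wa{\mathcal E}}
\newcommand{\coe}{\mO_{\mE}}
\newcommand{\aut}{{\bf aut}\,}
\newcommand{\autT}{{\bf aut}_{\bT}\,}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
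\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The classification of graded fields of Cuntz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the graded $\mO_d$-bundles over a second countable, locally compact space $X$: their graded isomorphism classes correspond bijectively to the elements of rank $d$ in the representable $K$-theory of $X$ with coefficients in $\bZ[1/d]$. Hence Vasselli's invariant is complete, and no stabilization is needed. The proof rests on a homotopy equivalence between the group of graded automorphisms of $\mO_d$ and the unitary group of the UHF core. We also classify Pimsner algebras of vector bundles up to stable isomorphism, extend Dadarlat's isomorphism theorem to non-compact spaces, and prove automatic local triviality over $C$-spaces.

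\bigskip

\noindent {\bf AMS Subj. Class.:} 46L35, 46L80, 55R15.

\noindent {\bf Keywords:} Pimsner algebra; Cuntz algebra; Continuous Field; Circle Action; Vector Bundle.
\end{abstract}

\section{Introduction.}
\label{intro}

A vector bundle $\mE \ra X$ of rank $d \geq 2$ gives rise, through Pimsner's construction (\cite{Pim}), to a bundle $\coe$ of Cuntz algebras with a circle action. In \cite{Vas}, Vasselli attached two invariants to any such {\em graded $\mO_d$-bundle} $\mF$: the stable isomorphism class $\delta_0(\mF)$ of the zero-grade algebra $\mF^0$, and the class $\delta_1(\mF) \in KK(X;\mF^0,\mF^0)$ of the bimodule $\mF^1$. His main theorem (\cite[Thm.5.6]{Vas}) is the formula $\delta_1(\coe) = i[\mE]$, where $i$ is the structure morphism defined on $RK^0(X)$. Over a finite complex, he also obtained a stable graded isomorphism $\coe \otimes \mK \simeq \mO_{\mE'} \otimes \mK$ from the equality $[\mE] = [\mE']$ (\cite[Prop.5.10]{Vas}). He asked whether $\delta = (\delta_0,\delta_1)$ determines $\mF$ up to stable graded isomorphism, what the kernel of $i$ is, and how the algebras $\coe$ are classified up to stable isomorphism (\cite[\S 6]{Vas}).

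Later work concerns isomorphisms which ignore the grading. Dadarlat proved that, for $X$ compact and metrisable, $\coe$ is classified as a $C(X)$-algebra by the ideal $(1-[\mE])K^0(X)$; he points out that the graded question is a different one (\cite[\S 1]{Dad12}). General $\mO_d$-bundles over finite complexes were studied by Sogabe (\cite{Sog}). Equivariant bundle theories exist for circle actions on UHF algebras (\cite{EP}), and for isometrically shift-absorbing or strongly self-absorbing actions of compact groups (\cite{Kam}); the circle action on $\mO_d$ belongs to none of these classes.

Here we answer the three questions, in the following order.

\bigskip

Section \ref{prel} fixes the terminology and gives some lemmas on bundles and $KK$-theory.

\bigskip

In Section \ref{auto} we prove that the graded automorphisms of $\mO_d$ are homotopy dense in the space of unital graded endomorphisms, which is the unitary group of the UHF algebra $\mO_d^0$ (Thm.\ref{thm_dense}).

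\bigskip

Section \ref{graded} contains the main result (Thm.\ref{main}). Over any $\sigma$-compact, locally compact metrisable space, $\delta_0$ always vanishes, and $\delta_1$ induces a bijection
\[
\frac{\{ \mbox{graded $\mO_d$-bundles over } X \}}{\mbox{graded isomorphism}}
\ \simeq \
\{ a \in RK^0(X;\bZ[1/d]) : \mathrm{rank}\ a = d \} \ .
\]
In particular, stably graded isomorphic bundles are graded isomorphic. A version in terms of Hilbert modules holds for paracompact $X$ (Thm.\ref{thm_mod}).

\bigskip

In Section \ref{vect} we return to vector bundles. For $X$ compact, $\ker i$ is the $d$-power torsion of $K^0(X)$, and $\coe$, $\mO_{\mE'}$ are graded isomorphic if and only if all large tensor powers of $\mE$, $\mE'$ are isomorphic (Cor.\ref{cor_vect}). Without the grading, we show that an $\mO_d$-bundle stably isomorphic to $\coe$ is isomorphic to $\coe$, and we remove compactness from Dadarlat's isomorphism theorem (Thm.\ref{thm_ungr}).

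\bigskip

In Section \ref{charts} we prove that graded local charts exist automatically over spaces with property $C$ (Thm.\ref{thm_C}). Section \ref{final} states what is left open.

\section{Preliminaries.}
\label{prel}

We fix an integer $d \geq 2$. The base space $X$ is locally compact, Hausdorff and paracompact; whenever $KK$-theory occurs, it is also $\sigma$-compact and metrisable. Morphisms of bundles are $C_0(X)$-linear. We write $\mK$ for the compact operators, and $X\mA := C_0(X,\mA)$.

\subsection{Cuntz algebras.}

Let $\psi_1,\dots,\psi_d$ be the generators of $\mO_d$, graded by the circle action $\wa z(\psi_i) = z\psi_i$. The zero-grade algebra $\mD := \mO_d^0$ is the UHF algebra $\otimes_{n \geq 1} \bM_d$. The canonical endomorphism $\sigma(t) := \sum_i \psi_i t \psi_i^*$ restricts to the shift on $\mD$.

Spaces of morphisms carry the topology of pointwise norm convergence. The formula $\lambda_u(\psi_i) := u\psi_i$ defines a homeomorphism $u \mapsto \lambda_u$ from the unitary group $U\mO_d$ onto the space of unital endomorphisms of $\mO_d$; the graded ones correspond to $U\mD$. We regard in this way the groups of automorphisms and of graded automorphisms as subspaces
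\[
\aut \mO_d \subset U\mO_d \ \ , \ \ \autT \mO_d \subset U\mD \ .
\]
Since $\psi_i t = \sigma(t)\psi_i$, we have
\begin{equation}
\label{eq_inner}
\lambda_{v\sigma(v)^*} = \mathrm{ad}\, v \ \ (v \in U\mO_d) \ \ , \ \
\lambda_{zv\sigma(v)^*} = \wa z \circ \mathrm{ad}\, v \ \ (v \in U\mD , \ z \in \bT) \ .
\end{equation}
We will use that $U\mD$, $U\mO_d$ are path connected, that any two unital endomorphisms of $\mD$ are homotopic, and that $\aut \mD$ is contractible (\cite[Thm.2.3]{DP}).

\subsection{Bundles.}
\label{bundles}

An $\mA$-{\em bundle} is a locally trivial continuous bundle of \sC algebras with fibre $\mA$. A {\em graded $\mO_d$-bundle} is an $\mO_d$-bundle $\mF$ with a circle action and local charts which intertwine it with the one of $\mO_d$. Charts are used in this way in \cite[\S 5]{Vas}, although \cite[Def.5.1]{Vas} mentions only the fibres; we compare the two conditions in Sec.\ref{charts}. The spectral subspaces are denoted by $\mF^k$.

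Let $H^1(X,H)$ be the set of isomorphism classes of principal $H$-bundles. Then graded $\mO_d$-bundles are classified by $H^1(X,\autT \mO_d)$. The algebra $\coe$ is the bundle associated with $\mE$ through the canonical action of the unitary group of $\bC^d$ on $\mO_d$ (\cite[\S 4]{Vas}). We write $\wE$ for the module of sections of $\mE$ vanishing at infinity.

We need two theorems of Dold (\cite[Thm.3.3, Thm.7.5]{Dol}).

\begin{itemize}
\item[(D1)] A map over a base space is a fibre homotopy equivalence, provided that it is so over each member of a numerable cover. It then induces a bijection between homotopy classes of sections.
\item[(D2)] A numerable principal bundle is universal if and only if its total space is contractible.
\end{itemize}

\begin{lem}
\label{lem_dold}
Let $h : H \ra H'$ be a morphism of topological groups which is a homotopy equivalence. Then $h_* : H^1(X,H) \ra H^1(X,H')$ is bijective.
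\end{lem}

\begin{proof}
Let $EH \ra BH$ be a universal numerable bundle. The map $EH \ra EH \times_H H'$ is locally of the form $id \times h$, so by (D1) the space $EH \times_H H'$ is contractible. By (D2) it is a universal $H'$-bundle over $BH$. Thus $h_*$ corresponds to the identity of $[X,BH]$.
\end{proof}

\subsection{$KK(X;-,-)$-groups.}

We use the groups of \cite[2.19]{Kas}, with products written from left to right. For a separable $C_0(X)$-algebra $\mB$, we put
\[
RK_0(X;\mB) := KK(X;C_0(X),\mB) \ .
\]
This is a module over $RK^0(X) := RK_0(X;C_0(X))$. We define
\[
R_d(X) = RK^0(X;\bZ[1/d]) := RK_0(X;X\mD) \ .
\]
Restriction to points assigns to each element of $R_d(X)$ its {\em rank}, a locally constant function with values in $K_0(\mD) = \bZ[1/d]$. If $X$ is compact, then $R_d(X) = K_0(X\mD) = K^0(X) \otimes \bZ[1/d]$.

The next argument is the usual one for strongly self-absorbing algebras.

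\begin{lem}
\label{lem_ring}
The ring $KK(X;X\mD,X\mD)$ is commutative. The product with the inclusion $\iota : C_0(X) \ra X\mD$ maps it bijectively onto $R_d(X)$.
\end{lem}

\begin{proof}
The embeddings $id \otimes \iota$ and $\iota \otimes id$ of $X\mD$ into $X\mD \otimes_X X\mD$ are homotopic to one and the same isomorphism, so they have the same invertible class $j$. For $a \in KK(X;X\mD,X\mD)$, naturality gives $j(a \otimes 1) = aj = j(1 \otimes a)$. Hence $a \otimes 1 = j^{-1}aj = 1 \otimes a$. Since $a \otimes 1$ commutes with $1 \otimes b$, the ring is commutative. For $y \in R_d(X)$, put $y' := (1 \otimes y)j^{-1}$. Then $\iota y' = (\iota \otimes y) j^{-1} = yjj^{-1} = y$, and $(\iota a)' = j(1 \otimes a)j^{-1} = a$.
\end{proof}

Let $\mB$ be a bundle with unital fibre. We call a right Hilbert $\mB$-module $\mM$ {\em locally free of rank} $n$ if it is locally isomorphic to the direct sum of $n$ copies of $\mB$. In this case $(\mM,0)$ defines a class $[\mM] \in RK_0(X;\mB)$. The class of $\mB$ itself is denoted by $[1_\mB]$. The proof of the next lemma uses the description of representable $K$-theory by families of operators, for which compare \cite{EM}.

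\begin{lem}
\label{lem_canc}
Let $\mC$ be $\mD$ or $\mO_d$, and let $\mB$ be a $\mC$-bundle.
\begin{enumerate}
\item Two locally free Hilbert $\mB$-modules of positive ranks with the same class in $RK_0(X;\mB)$ are isomorphic.
\item Each element of rank $d$ in $R_d(X)$ is the class of a locally free Hilbert $X\mD$-module of rank $d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mQ$ be the space of nonzero projections in $\mC \otimes \mK$. Let $e := \diag(1,0)$, and let $\mP$ be the space of projections in $e + \bM_2(\mC \otimes \mK)$. Both are absolute neighbourhood retracts (ANRs), so they have the homotopy type of $CW$-complexes. For a finite complex $Y$ we have $[Y,\mP] = K_0(Y\mC)$, while $[Y,\mQ]$ is the set of equivalence classes of nowhere vanishing projections in $Y\mC \otimes \mK$.

Consider $\nu : \mQ \ra \mP$, $\nu(q) := \diag(1,q)$. If $\mC = \mO_d$, the above projections are full and properly infinite, so $[Y,\mQ] \ra [Y,\mP]$ is bijective (\cite[\S 1]{Cun}); we put $\mP_+ := \mP$. If $\mC = \mD$, let $\mP_+$ be the union of the components of positive rank. Recall that on $Y$ the classes in $K^0(Y)$ of large rank are represented by vector bundles, unique up to isomorphism (\cite{Hus}). Multiplying by powers of $d$, we find that $[Y,\mQ] \ra [Y,\mP_+]$ is bijective. In both cases the components of $\mQ$, $\mP_+$ are simply connected, as one sees by taking $Y = S^1$ and using $K_1(\mC) = 0$. So $\nu$ induces isomorphisms of homotopy groups, and $\nu : \mQ \ra \mP_+$ is a homotopy equivalence.

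Since $\nu$ commutes with $\aut \mC$, it defines a map of the bundles $\mQ_\mB \ra (\mP_+)_\mB$ associated with $\mB$. By (D1), this map is bijective on homotopy classes of sections.

By the stabilization theorem, adding a degenerate cycle turns any cycle for $RK_0(X;\mB)$ into a contraction $T$ on $l^2(\mB)$ such that $f(1-T^*T)$, $f(1-TT^*)$ are compact for all $f \in C_0(X)$. The column
\[
V := \begin{pmatrix} T \\ (1-T^*T)^{1/2} \end{pmatrix}
\]
is an isometry, and $p_T := VV^*$ is a continuous section of $\mP_\mB$.

(1) Apply this construction to a homotopy between $(\mM_0,0)$ and $(\mM_1,0)$. At the endpoints $T$ is a coisometry whose kernel projection $q_k$ has range isomorphic to $\mM_k$, $k = 0,1$, and $p_T = \nu(q_k)$. Thus $\nu(q_0)$, $\nu(q_1)$ are homotopic, and so $q_0$, $q_1$ are joined by a homotopy $(q_s)$ of sections of $\mQ_\mB$. The partial isometries from $q_0(x)$ to $q_s(x)$ form a locally trivial bundle over $X \times [0,1]$, with a section over $X \times \{0\}$. By the covering homotopy theorem there is a section over $X \times \{1\}$, i.e. $\mM_0 \simeq \mM_1$.

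(2) Every section $p$ of $\mP_\mB$ defines a cycle, the operator $ep$ from the range of $p$ to the range of $e$. Its class depends only on the homotopy class of $p$. For $p = p_T$, the isometry $V$ identifies this cycle with $T$. If $T$ has rank $d$, then $p_T$ is homotopic to some $\nu(q)$, so $T$ has the class of the module $q\, l^2(X\mD)$. Each $q(x)$ has class $d$ in $K_0(\mD)$, so this module is locally free of rank $d$.
\end{proof}

\section{Automorphisms of $\mO_d$.}
\label{auto}

In this section $Y$ is a cube $[0,1]^m$. Our aim is to approximate maps $Y \ra U\mD$ by maps of the form (\ref{eq_inner}). We follow the stability argument of Herman and Ocneanu, in the way R\o rdam used it for Cuntz algebras (\cite{HO,Ror}). That argument needs short paths of unitaries. They are not available for all unitaries of $Y\mD$, because of the determinant; the following lemma provides them once the determinant has been removed.

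Let $\widetilde\mD := \otimes_{n \in \bZ} \bM_d \supset \mD$, so that $\sigma$ extends to an automorphism of $Y\widetilde\mD$. Let $\mD_k \subset \mD$ be the product of the factors $1,\dots,k$. For a unitary $u \in Y\widetilde\mD$ we define
\[
\ell(u) := \inf \left\{ {\sum}_j \|h_j\| \ : \ u = e^{ih_1} \cdots e^{ih_r} \ , \ h_j = h_j^* \in Y\widetilde\mD \right\} .
\]
The function $\ell$ is subadditive, and invariant under adjoints and automorphisms. Hence inserting a factor $g$ anywhere in a product changes $\ell$ by at most $\ell(g)$. A constant unitary $w \in \mD_k$ has $\ell(w) \leq \pi$, so that
\begin{equation}
\label{eq_comm}
\ell(awa^*w^*) \leq 2\pi \ \ \mbox{for every unitary } a \in Y\widetilde\mD \ .
\end{equation}
We say that a unitary of $Y\mD_k$ is {\em special} if it is a product of elements $e^{ih}$, with $h = h^* \in Y\mD_k$ and $h(y)$ of trace zero for all $y$. We write
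\[
u_0 := 1 \ \ , \ \ u_n := u\, \sigma(u) \cdots \sigma^{n-1}(u) \ .
\]

\begin{lem}
\label{lem_length}
If $u \in Y\mD_k$ is special, then $\ell(u_n)/n \ra 0$.
\end{lem}

\begin{proof}
Fix $L > k$. For a unitary $b \in Y\mD_L$, let $b^{[n]} := b\, \sigma^L(b) \cdots \sigma^{(n-1)L}(b)$. The factors lie in commuting subalgebras, so $b \mapsto b^{[n]}$ is a group morphism. We claim that
\begin{equation}
\label{eq_claim}
\ell(b^{[n]})/n \ra 0 \ \ \mbox{if $b$ is special.}
\end{equation}
The selfadjoint elements of trace zero in $\mD_L$ have a basis consisting of differences $c$ of two orthogonal minimal projections. For each such $c$ there is a unitary $w \in \mD_L$ with $wcw^* = -c$. If $f \in C(Y)$ is real and $a := e^{ifc/2}$, then $e^{ifc} = awa^*w^*$. Thus, given $\eps > 0$, the Trotter formula yields $b = b'g$, where $\ell(g) < \eps$ and $b'$ is a product of finitely many, say $M$, commutators $awa^*w^*$ with $w$ constant. Each $w^{[n]}$ is constant, so (\ref{eq_comm}) gives $\ell(b^{[n]}) \leq 2\pi M + n\eps$. This proves (\ref{eq_claim}).

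Now $b := u_{L-k}$ is a special unitary of $Y\mD_L$, and $u_{nL}$ is obtained from $b^{[n]}$ by inserting $nk$ translates of $u$. So, for $nL \leq N < (n+1)L$,
\[
\ell(u_N) \leq \ell(b^{[n]}) + (nk + L)\, \ell(u) \ .
\]
Therefore $\limsup_N \ell(u_N)/N \leq k\,\ell(u)/L$, and $L$ is arbitrary.
\end{proof}

The shift of $\widetilde\mD$ has the Rohlin property (\cite{Kis}; \cite{BKRS} for $d=2$). We use it in the following form. For each $N$ there are finitely many integers $n_i \geq N$, and projections $e_{i,j}$, $0 \leq j < n_i$, in the central sequence algebra of $\widetilde\mD$, such that
\begin{equation}
\label{eq_rohlin}
{\sum}_{i,j} e_{i,j} = 1 \ \ , \ \ \sigma(e_{i,j}) = e_{i,j+1} \ \ (j < n_i - 1) \ .
\end{equation}

\begin{prop}
\label{prop_approx}
Every continuous map $Y \ra U\mD$ is a uniform limit of continuous maps with values in $\autT \mO_d$. Every continuous map $Y \ra U\mO_d$ is a uniform limit of continuous maps with values in $\aut \mO_d$.
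\end{prop}

\begin{proof}
The unitary group of $Y\mD$ is connected, so each of its elements is a product of exponentials. Approximating the exponents in some $Y\mD_k$ and subtracting their traces, we reduce to maps of the form $zu$, with $z \in C(Y,\bT)$ and $u$ special. By (\ref{eq_inner}), it suffices to approximate $u$ by elements $v\sigma(v)^*$, with $v \in Y\mD$ unitary.

Let $\eps > 0$. By Lemma \ref{lem_length}, there is $N$ such that $\ell(u_n) < \eps n$ for $n \geq N$. Take projections as in (\ref{eq_rohlin}). There are unitaries $w_{i,0},\dots,w_{i,n_i} \in Y\widetilde\mD$ with
\[
w_{i,0} = 1 \ \ , \ \ w_{i,n_i} = \sigma^{-n_i}(u_{n_i}^*) \ \ , \ \ \| w_{i,j+1} - w_{i,j} \| \leq \eps \ .
\]
Put $v_{i,j} := u_j \sigma^j(w_{i,j})$. Then $v_{i,0} = v_{i,n_i} = 1$, and $\| u\sigma(v_{i,j}) - v_{i,j+1} \| \leq \eps$, because $u\sigma(u_j) = u_{j+1}$.

In the sequence algebra $l^\infty(Y\widetilde\mD)/c_0(Y\widetilde\mD)$ the projections $e_{i,j}$, $\sigma(e_{i,j})$ commute with $Y\widetilde\mD$. So $v := \sum_i \sum_{j<n_i} v_{i,j}e_{i,j}$ is unitary. By (\ref{eq_rohlin}) we have $\sum_i \sigma(e_{i,n_i-1}) = \sum_i e_{i,0}$, hence
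\[
u\sigma(v) - v = \sum_i \sum_{j < n_i} \left( u\sigma(v_{i,j}) - v_{i,j+1} \right) \sigma(e_{i,j}) \ .
\]
This has norm at most $\eps$. Lifting $v$ and perturbing slightly, we get a unitary of $Y\widetilde\mD$, still denoted by $v$, which involves only finitely many tensor factors and satisfies $\| u - v\sigma(v)^* \| < 2\eps$. For $n$ large, $v' := u_n\sigma^n(v)$ belongs to $Y\mD$. Since $u = u_n \sigma^n(u) \sigma(u_n)^*$, we conclude that $\| u - v'\sigma(v')^* \| < 2\eps$.

The second assertion is known. Homotopic unital morphisms from $\mO_d$ into a unital, separable, $\mO_\infty$-stable \sC algebra are approximately unitarily equivalent (\cite[\S 4.1]{Phi}, \cite[Thm.B]{Gab}). For any unitary $u \in Y\mO_d$, the morphism $\lambda_u : \mO_d \ra Y\mO_d$ is homotopic to the inclusion of the constants. So $u$ is a limit of elements $v\sigma(v)^*$.
\end{proof}

A closed subset $Z$ of an ANR $M$ is a {\em $Z$-set} if every map from a cube into $M$ is a uniform limit of maps into $M - Z$. We use the following result of Toru\'nczyk (\cite[\S\S 2,3]{Tor}). If $M$ is a separable, completely metrisable ANR and $Z_1,Z_2,\dots$ are $Z$-sets, then $M' := M - \bigcup_n Z_n$ is {\em homotopy dense}: there is a homotopy $h_s : M \ra M$ with $h_0 = id$ and $h_s(M) \subseteq M'$ for all $s > 0$.

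\begin{thm}
\label{thm_dense}
The subspaces $\autT \mO_d \subset U\mD$ and $\aut \mO_d \subset U\mO_d$ are homotopy dense. In particular, both inclusions are homotopy equivalences.
\end{thm}

\begin{proof}
The group $U\mD$ is complete, and is an ANR, being a retract of the open set of invertible elements. Let $\{t_m\}$ be a dense sequence in $\mO_d$. The sets
\[
Z_{m,n} := \{ u \in U\mD : \mathrm{dist}(t_m,\lambda_u(\mO_d)) \geq 1/n \}
\]
are closed. As $\mO_d$ is simple, the complement of their union is $\autT \mO_d$. They are $Z$-sets by Prop.\ref{prop_approx}, so Toru\'nczyk's theorem applies. The map $h_1$ is a homotopy inverse of the inclusion, since each $h_s$ preserves $\autT \mO_d$. The same proof works for $\aut \mO_d$.
\end{proof}

\begin{rem}
Dadarlat proved that $\aut \mO_d \subset U\mO_d$ induces a bijection on homotopy classes of maps from compact metrisable spaces (\cite[Thm.7.4]{Dad09}). Having an actual homotopy equivalence is what allows us to apply (D1) over non-compact and infinite dimensional spaces.
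\end{rem}

\begin{cor}
\label{cor_hom}
Let $\mF$, $\mB$ be $\mO_d$-bundles. If there is a morphism $\mF \ra \mB$ which is unital on each fibre, then $\mF \simeq \mB$. The same holds for graded bundles and graded morphisms.
\end{cor}

\begin{proof}
The unital (graded) morphisms $\mF_x \ra \mB_x$ form a bundle over $X$, and the isomorphisms form a subbundle. In local charts, the inclusion is the product of the identity with one of the inclusions of Thm.\ref{thm_dense}. By (D1), if the larger bundle has a section, so does the smaller one.
\end{proof}

\section{Graded $\mO_d$-bundles.}
\label{graded}

By \cite[Prop.5.2]{Vas}, a graded $\mO_d$-bundle is determined by the bimodule $\mF^1$. We first show that the left action can be forgotten. If $\eta : \mF^0 \ra X\mD$ is an isomorphism, we denote by $\mF^1_\eta$ the space $\mF^1$, regarded through $\eta$ as a right Hilbert $X\mD$-module.

\begin{thm}
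\label{thm_mod}
Let $X$ be locally compact and paracompact. For every graded $\mO_d$-bundle $\mF$ there is an isomorphism $\eta : \mF^0 \ra X\mD$, and the isomorphism class of $\mF^1_\eta$ does not depend on $\eta$. The map $\mF \mapsto \mF^1_\eta$ is a bijection from graded isomorphism classes of graded $\mO_d$-bundles onto isomorphism classes of locally free Hilbert $X\mD$-modules of rank $d$.
\end{thm}

\begin{proof}
The right Hilbert $\mD$-module $\mO_d^1$ is free, with orthonormal basis $\psi_1,\dots,\psi_d$, and its unitary group is $U\mD$, acting by left multiplication. Let $\Gamma$ be the group of pairs $(\beta,\alpha)$, where $\alpha \in \aut \mD$ and $\beta$ is a linear bijection of $\mO_d^1$ such that
\[
\beta(ta) = \beta(t)\alpha(a) \ \ , \ \ \beta(t)^*\beta(t') = \alpha(t^*t') \ \ , \ \ t,t' \in \mO_d^1 \ , \ a \in \mD \ .
\]
We give $\Gamma$ the topology of pointwise convergence. The map
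\[
\Gamma \ra U\mD \times \aut \mD \ \ , \ \ (\beta,\alpha) \mapsto \left( {\sum}_i \beta(\psi_i)\psi_i^* \ , \ \alpha \right)
\]
is a homeomorphism: $\beta$ is recovered from $(u,\alpha)$ by $\beta(\sum_i \psi_i a_i) = u\sum_i \psi_i \alpha(a_i)$. Since $\aut \mD$ is contractible, its first component $\pi : \Gamma \ra U\mD$ is a homotopy equivalence.

Consider the group morphisms
\[
\autT \mO_d \stackrel{r}{\longrightarrow} \Gamma \stackrel{l}{\longleftarrow} U\mD \ ,
\]
where $r$ is the restriction to $\mO_d^1$ and $\mO_d^0$, and $l(u) := (u,id)$. Then $\pi \circ l$ is the identity, and $\pi \circ r$ is the inclusion of Thm.\ref{thm_dense}. So $l$ and $r$ are homotopy equivalences. By Lemma \ref{lem_dold}, we obtain bijections
\[
H^1(X,\autT \mO_d) \stackrel{r_*}{\longrightarrow} H^1(X,\Gamma) \stackrel{l_*}{\longleftarrow} H^1(X,U\mD) \ .
\]
The middle set classifies pairs $(\mA,\mM)$, where $\mA$ is a $\mD$-bundle and $\mM$ is a locally free Hilbert $\mA$-module of rank $d$. The set on the right classifies locally free Hilbert $X\mD$-modules of rank $d$. Finally $r_*(\mF) = (\mF^0,\mF^1)$ and $l_*(\mM) = (X\mD,\mM)$. Surjectivity of $l_*$ gives the existence of $\eta$, and injectivity of $l_*$ gives the independence of $\eta$. The map in the statement is $l_*^{-1} \circ r_*$.
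\end{proof}

From now on $X$ is $\sigma$-compact and metrisable. We define
\[
\kappa(\mF) := [\mF^1_\eta] \in R_d(X) \ .
\]
The product with $\iota$ forgets the left action of $\mF^0$. Hence
\begin{equation}
\label{eq_kappa}
\kappa(\mF) = \iota \cdot \eta_*\delta_1(\mF) \ ,
\end{equation}
so by Lemma \ref{lem_ring} the classes $\kappa(\mF)$, $\delta_1(\mF)$ determine each other. Following \cite[\S 5]{Vas}, we write $\delta(\mF) = \delta(\mB)$ if there is an isomorphism $\alpha : \mF^0 \otimes \mK \ra \mB^0 \otimes \mK$ with $\alpha_*\delta_1(\mF) = \delta_1(\mB)$.

\begin{thm}
\label{main}
Let $X$ be a $\sigma$-compact, locally compact metrisable space, and $\mF$, $\mB$ graded $\mO_d$-bundles over $X$. The following are equivalent:
\begin{enumerate}
\item there is a graded isomorphism $\mF \ra \mB$;
\item there is a graded isomorphism $\mF \otimes \mK \ra \mB \otimes \mK$;
\item $\delta(\mF) = \delta(\mB)$;
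\item $\kappa(\mF) = \kappa(\mB)$ in $RK^0(X;\bZ[1/d])$.
\end{enumerate}
Moreover $\delta_0(\mF) = 0$, and the values of $\kappa$ are exactly the elements of rank $d$.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) is obvious. For (2) $\Rightarrow$ (3), restrict the isomorphism to the components of grade zero and one.

(3) $\Rightarrow$ (4). Identify $\mF^0$ and $\mB^0$ with $X\mD$, by Thm.\ref{thm_mod}. Then $\alpha_*$ is the conjugation by an invertible element of $KK(X;X\mD,X\mD)$. By Lemma \ref{lem_ring} it is the identity, and (\ref{eq_kappa}) gives (4).

(4) $\Rightarrow$ (1). By Lemma \ref{lem_canc}(1), the Hilbert $X\mD$-modules associated with $\mF$ and $\mB$ are isomorphic. So Thm.\ref{thm_mod} applies.

The last assertions follow from Thm.\ref{thm_mod} and Lemma \ref{lem_canc}(2).
\end{proof}

\begin{ex}
Over an odd dimensional sphere, every graded $\mO_d$-bundle is graded trivial. Over $S^{2n}$, $n \geq 1$, the graded $\mO_d$-bundles are parametrized by $\bZ[1/d]$.
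\end{ex}

\begin{ex}
The theorem cannot be reduced to compact subsets. Let $p$ be a prime not dividing $d$, and let $X$ be the mapping telescope of a sequence of maps $S^1 \ra S^1$ of degree $p$. Each compact subset of $X$ lies in a subcomplex homotopy equivalent to $S^1$, over which every graded $\mO_d$-bundle is graded trivial. However, by the Milnor sequence the elements of rank $d$ in $R_d(X)$ are parametrized by $\lim^1(\bZ[1/d],p) \simeq \bZ_p / \bZ[1/d]$, where $\bZ_p$ denotes the $p$-adic integers. This set is uncountable.
\end{ex}

\section{Pimsner algebras of vector bundles.}
\label{vect}

Let $\mE \ra X$ be a vector bundle of rank $d$. Multiplication gives an isomorphism of right Hilbert modules $\wE \otimes_X \coe^0 \simeq \coe^1$. Hence
\begin{equation}
\label{eq_E}
\kappa(\coe) = \iota_*[\mE] \ \ , \ \ \iota_* : RK^0(X) \ra R_d(X) \ .
\end{equation}
By Lemma \ref{lem_ring}, the structure morphism $i : RK^0(X) \ra KK(X;\coe^0,\coe^0)$ is identified with $\iota_*$. Thus (\ref{eq_E}) is Vasselli's formula $\delta_1(\coe) = i[\mE]$, and $\ker i = \ker \iota_*$ depends on $\mE$ only through $d$.

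\begin{cor}
\label{cor_vect}
Let $\mE,\mE' \ra X$ have rank $d$. Then $\coe$, $\mO_{\mE'}$ are graded isomorphic if and only if $i[\mE] = i[\mE']$. If $X$ is compact, then
\[
\ker i = \{ a \in K^0(X) : d^n a = 0 \mbox{ for some } n \} \ ,
\]
and the following are equivalent:
\begin{enumerate}
\item $\coe$, $\mO_{\mE'}$ are graded isomorphic;
\item $d^n([\mE] - [\mE']) = 0$ for some $n$;
\item the tensor powers $\mE^r$, $\mE'^r$ are isomorphic for all large $r$;
\item they are isomorphic for two consecutive values of $r$.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion follows from Thm.\ref{main} and (\ref{eq_E}). For $X$ compact, $\iota_*$ is the map $K^0(X) \ra K^0(X) \otimes \bZ[1/d]$. This gives $\ker i$ and (1) $\Leftrightarrow$ (2). Put $a := [\mE]$, $b := [\mE']$, and recall that $a - d$, $b - d$ are nilpotent.

(2) $\Rightarrow$ (3). Since $X$ is an inverse limit of finite complexes, we may assume that it is a finite complex. The elements $a$, $b$ are nilpotent modulo $d^n$. So for $r$ large $\sum_{j<r} a^j b^{r-1-j}$ is divisible by $d^n$, and multiplying by $a - b$ we get $a^r = b^r$. Once the rank $d^r$ is large, this implies $\mE^r \simeq \mE'^r$.

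(3) $\Rightarrow$ (4) is trivial. If (4) holds, then $a^r(a-b) = 0$ for some $r$. As $a$ is invertible in $K^0(X) \otimes \bZ[1/d]$, we obtain (2).
\end{proof}

\begin{ex}
Let $\mathcal L$ be the nontrivial complex line bundle over the real projective plane, and $\mE := \mathcal L \oplus \bC$. Then $[\mE] - 2$ has order two. So $\coe$ is graded isomorphic to $X\mO_2$, although $\mE$ is not stably trivial.
\end{ex}

We now forget the grading. We will use the exactness of
\begin{equation}
\label{eq_pim}
RK^0(X) \stackrel{1-[\mE]}{\longrightarrow} RK^0(X) \longrightarrow RK_0(X;\coe) \ ,
\end{equation}
where the second map is $a \mapsto a[1_{\coe}]$. This is the sequence of the Toeplitz extension of $\coe$, rewritten by means of the $KK$-equivalences of \cite[Thm.4.4, Lemma 4.7]{Pim}. These equivalences are $C_0(X)$-linear (see \cite[\S 2]{Dad12}), and $KK(X;C_0(X),-)$ is half exact on extensions of nuclear continuous bundles (\cite{Bau}).

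\begin{thm}
\label{thm_ungr}
Let $X$ be a $\sigma$-compact, locally compact metrisable space, $\mE \ra X$ a vector bundle of rank $d$, and $\mB$ any $\mO_d$-bundle. The following are equivalent:
\begin{enumerate}
\item $\mB \simeq \coe$;
\item $\mB \otimes \mK \simeq \coe \otimes \mK$;
\item $KK(X;\coe,\mB)$ contains an invertible element;
\item $(1-[\mE])[1_\mB] = 0$ in $RK_0(X;\mB)$.
\end{enumerate}
If $\mB = \mO_{\mE'}$, these conditions hold if and only if
\[
(1-[\mE])RK^0(X) = (1-[\mE'])RK^0(X) \ .
\]
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) $\Rightarrow$ (3) are clear.

(3) $\Rightarrow$ (4). The $RK^0(X)$-modules $RK_0(X;\mB)$, $RK_0(X;\coe)$ are isomorphic, so it suffices to show that $[\mE]$ acts as the identity on the latter. It acts by the product with the $\coe$-bimodule $\wE \otimes_X \coe$. The unitary $\psi \otimes t \mapsto \psi t$ identifies this bimodule with $\coe$, where the left action is given by the canonical endomorphism $\sigma$. As in \cite[\S 4]{Vas}, $\sigma$ is homotopic to the identity. Indeed, on each fibre $\sigma = \lambda_\theta$, where $\theta \in \mD_2$ is the flip of $\bC^d \otimes \bC^d$. The endomorphisms associated with $\exp(i\pi s(1-\theta)/2)$, $s \in [0,1]$, commute with the unitary group of $\bC^d$, and so define the homotopy on $\coe$.

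(4) $\Rightarrow$ (1). The locally free Hilbert $\mB$-modules $\wE \otimes_X \mB$ and $\mB$ have the same class. By Lemma \ref{lem_canc}(1) there is a unitary $w$ from the first onto the second. If $\{e_i\}$ is an orthonormal basis of $\mE_x$, the elements $w_x(e_i \otimes 1) \in \mB_x$ satisfy the Cuntz relations. So the maps $v \mapsto w_x(v \otimes 1)$, $v \in \mE_x$, extend to a morphism $\coe \ra \mB$ which is unital on each fibre. We conclude by Cor.\ref{cor_hom}.

Finally, for $\mB = \mO_{\mE'}$, condition (4) means $1-[\mE] \in (1-[\mE'])RK^0(X)$, by (\ref{eq_pim}). Since (1) is symmetric in $\mE$, $\mE'$, it is equivalent to the equality of the two ideals.
\end{proof}

For $X$ compact and $\mB = \mO_{\mE'}$, the equivalence of (1) with the equality of the ideals is \cite[Thm.1.1]{Dad12}, proved there by means of Kirchberg's classification over $X$.

\begin{ex}
Let $\mE_k \ra S^2$ be the bundle of rank $d$ with first Chern class $k$. The algebras $\mO_{\mE_k}$, $\mO_{\mE_l}$ are (stably) isomorphic if and only if $k \equiv l$ modulo $d-1$, and (stably) graded isomorphic if and only if $k = l$.
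\end{ex}

\section{Existence of local charts.}
\label{charts}

A space has {\em property $C$} if, for every sequence of open covers $\mathcal U_n$, there are families $\mathcal V_n$ of disjoint open sets, with $\mathcal V_n$ refining $\mathcal U_n$, whose union is a cover. The property passes to closed subsets. It holds for finite dimensional metrisable spaces, and for metrisable countable unions of such spaces.

We use Uspenskij's theorem (\cite{Usp}): if $X$ is paracompact with property $C$, and $\Omega \subseteq X \times V$ is an open set whose slices $\Omega_x$ are nonempty and contractible, then $\Omega$ contains the graph of a continuous map $X \ra V$. The idea of using it to avoid countably many $Z$-sets is taken from \cite{GV}.

\begin{thm}
\label{thm_C}
Let $X$ be a compact metrisable space with property $C$. Let $\mF$ be a unital, separable continuous bundle of \sC algebras over $X$, not assumed locally trivial, with a continuous circle action by $C(X)$-automorphisms. If each fibre is graded isomorphic to $\mO_d$, then $\mF$ is a graded $\mO_d$-bundle.
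\end{thm}

\begin{proof}
Fix $x_0 \in X$, and lift the generators of $\mF_{x_0} \simeq \mO_d$ to a row $a = (a_1,\dots,a_d)$ with entries in $\mF^1$. Replacing $X$ with a compact neighbourhood of $x_0$, we may assume that $a^*a$, $aa^*$ are invertible. Then the entries $s_i \in \mF^1$ of $a(a^*a)^{-1/2}$ satisfy the Cuntz relations. Each $u \in U\mF^0$ defines a graded morphism $\phi_u : X\mO_d \ra \mF$, $\psi_i \mapsto us_i$, injective on the fibres. We must find $u$ such that each $\phi_{u,x}$ is surjective.

For $t \in \mF$ and $\eps > 0$, the set
\[
N := \{ (x,u) \in X \times U\mF^0 : \mathrm{dist}(t(x),\phi_{u,x}(\mO_d)) < \eps \}
\]
is open. As $X$ is compact, $W(t,\eps) := \{ u : X \times \{u\} \subseteq N \}$ is open as well. By separability and Baire's theorem, it suffices to prove that $W(t,\eps)$ is dense.

Fix $u \in U\mF^0$ and $0 < \rho < \pi$. Let $V$ be the open ball of radius $\rho$ in the selfadjoint part of $\mF^0$, and
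\[
\Omega := \{ (x,h) \in X \times V : (x,e^{ih}u) \in N \} \ .
\]
We claim that, for each $x$, every map $f$ from a cube $Y$ into $V$ is a uniform limit of maps into $\Omega_x$. Identify $\mF_x$ with $\mO_d$, so that $s_i(x) = w\psi_i$ for some $w \in U\mD$. Then $y \mapsto e^{if(y)(x)}u(x)w$ is a map $Y \ra U\mD$. By Prop.\ref{prop_approx} we can approximate it by a map into $\autT \mO_d$. Taking logarithms, we can write the latter as $e^{i(f(y)(x) + g(y))}u(x)w$, with $g \in Y\mD$ selfadjoint and small. Lift $g$ to a selfadjoint element $\widetilde g \in Y\mF^0$ of the same norm. Then $f + \widetilde g$ takes values in $\Omega_x$, which proves the claim.

In particular $\Omega_x$ is nonempty. A map from the boundary of a cube into $\Omega_x$ extends to a map of the cube into the convex set $V$. By the claim, it is arbitrarily close to maps which extend inside $\Omega_x$, and it is linearly homotopic to them in the open set $\Omega_x$. So $\Omega_x$ is weakly contractible; being an ANR, it is contractible.

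Uspenskij's theorem gives a continuous map $x \mapsto h_x \in \Omega_x$. The vector field $h(x) := h_x(x)$ belongs to $\mF^0$, has norm at most $\rho$, and $e^{ih}u \in W(t,\eps)$. Since $\rho$ is arbitrary, $W(t,\eps)$ is dense.
\end{proof}

Applying the theorem to compact neighbourhoods, we see that over a metrisable space with property $C$ the fibrewise condition of \cite[Def.5.1]{Vas} already implies the existence of graded charts.

\begin{rem}
The same proof works without the grading, with $\mF$ in place of $\mF^0$, $\mF^1$ and with the second assertion of Prop.\ref{prop_approx}. Thus every unital, separable continuous bundle with fibres $\mO_d$ over a compact metrisable space with property $C$ is locally trivial. For finite dimensional spaces this is due to Dadarlat (\cite[Thm.1.1]{Dad09}).
\end{rem}

\section{Final remarks.}
\label{final}

Thm.\ref{main} needs no hypothesis on the dimension of $X$, but it does use graded charts. These exist for every $\coe$, and by Thm.\ref{thm_C} they exist whenever $X$ has property $C$. Over other spaces, such as the Hilbert cube, we have not proved that a circle action which is standard on each fibre, and whose zero-grade algebra is locally trivial, must admit graded charts.

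Vasselli also asked for a computation of the groups $KK(X;\coe,\coe)$. We have not carried it out: the proof of Thm.\ref{thm_ungr} shows that they are annihilated by $1-[\mE]$, and this is all that the classification requires.

\begin{thebibliography}{99}

\bibitem{Bau} A. Bauval, $RKK(X)$-nucl\'earit\'e (d'apr\`es G. Skandalis), $K$-Theory 13 (1998).

\bibitem{BKRS} O. Bratteli, A. Kishimoto, M. R\o rdam, E. St\o rmer, The crossed product of a UHF algebra by a shift, Ergodic Theory Dynam. Systems 13 (1993).

\bibitem{Cun} J. Cuntz, $K$-theory for certain \sC algebras, Ann. of Math. 113 (1981).

\bibitem{Dad09} M. Dadarlat, Continuous fields of \sC algebras over finite dimensional spaces, Adv. Math. 222 (2009).

\bibitem{Dad12} M. Dadarlat, The \sC algebra of a vector bundle, J. Reine Angew. Math. 670 (2012); arXiv:1004.1722.

\bibitem{DP} M. Dadarlat, U. Pennig, A Dixmier-Douady theory for strongly self-absorbing \sC algebras, J. Reine Angew. Math. 718 (2016).

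\bibitem{Dol} A. Dold, Partitions of unity in the theory of fibrations, Ann. of Math. 78 (1963).

\bibitem{EM} H. Emerson, R. Meyer, Equivariant representable $K$-theory, arXiv:0710.1410.

\bibitem{EP} D.E. Evans, U. Pennig, Equivariant higher Dixmier-Douady theory for circle actions on UHF-algebras, arXiv:2201.13364.

\bibitem{Gab} J. Gabe, Classification of $\mO_\infty$-stable \sC algebras, Mem. Amer. Math. Soc. 293 (2024).

\bibitem{GV} V. Gutev, V. Valov, Continuous selections and $C$-spaces, Proc. Amer. Math. Soc. 130 (2002).

\bibitem{HO} R.H. Herman, A. Ocneanu, Stability for integer actions on UHF \sC algebras, J. Funct. Anal. 59 (1984).

\bibitem{Hus} D. Husemoller, Fibre Bundles, Springer.

\bibitem{Kam} H. Kamikawa, The homotopy groups of the equivariant automorphism group of Kirchberg algebras with compact group actions and equivariant Dadarlat-Pennig theory, arXiv:2606.09212.

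\bibitem{Kas} G.G. Kasparov, Equivariant $KK$-theory and the Novikov conjecture, Invent. Math. 91 (1988).

\bibitem{Kis} A. Kishimoto, The Rohlin property for shifts on UHF algebras and automorphisms of Cuntz algebras, J. Funct. Anal. 140 (1996).

\bibitem{Phi} N.C. Phillips, A classification theorem for nuclear purely infinite simple \sC algebras, Doc. Math. 5 (2000).

\bibitem{Pim} M. Pimsner, A class of \sC algebras generalizing both Cuntz-Krieger algebras and crossed products by $\bZ$, Fields Inst. Commun. 12 (1997).

\bibitem{Ror} M. R\o rdam, Classification of inductive limits of Cuntz algebras, J. Reine Angew. Math. 440 (1993).

\bibitem{Sog} T. Sogabe, A topological invariant for continuous fields of Cuntz algebras, I and II, arXiv:2002.06807, arXiv:2010.00750.

\bibitem{Tor} H. Toru\'nczyk, Concerning locally homotopy negligible sets and characterization of $l_2$-manifolds, Fund. Math. 101 (1978).

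\bibitem{Usp} V.V. Uspenskij, A selection theorem for $C$-spaces, Topology Appl. 85 (1998).

\bibitem{Vas} E. Vasselli, The \sC algebra of a vector bundle and fields of Cuntz algebras, arXiv:math/0404166.

\end{thebibliography}

\end{document}
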